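\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}

\title{Converses to Kleiner's theorem on discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\p}{\partial}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Hel}{\operatorname{Hel}}
\newcommand{\supp}{\operatorname{supp}}
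\newcommand{\IP}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Kleiner showed that on a group of polynomial growth the harmonic functions of any fixed polynomial growth rate form a finite-dimensional space. Meyerovitch and Yadin conjectured the converse, and proved it for solvable and linear groups. We prove converses that hold for all finitely generated groups. The first is that the finitary version of Kleiner's theorem, which counts solutions of the heat equation over a long but finite time, holds only for virtually nilpotent groups. We deduce that an infinite group is virtually nilpotent if and only if it satisfies the conclusion of Kleiner's theorem and its Laplacian maps the functions of polynomial growth onto themselves. We also show that a single degree $k\in(2,3)$ suffices, provided that solving the Poisson equation costs only two degrees of growth.
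\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the extent to which harmonic functions of polynomial growth detect virtual nilpotency. We give three results, none of which places any algebraic restriction on the group.

Here is the background in outline. Adapting work of Colding and Minicozzi \cite{cm}, Kleiner \cite{kleiner} proved that if a group has polynomial growth then its harmonic functions of growth degree at most $k$ form a finite-dimensional space $H^k$. Meyerovitch and Yadin \cite{my} conjectured that, conversely, a group with $\dim H^k<\infty$ for some $k\ge1$ is virtually nilpotent. They proved this for virtually solvable and for linear groups, and Perl and Yadin \cite{py} treated connected groups. For general groups, Meyerovitch, Perl, Tointon and Yadin \cite{mpty} showed that a finite-dimensional $H^k$ consists of polynomials, and so factors through a virtually nilpotent quotient. Recent work has sharpened Kleiner's theorem itself \cite{em,mst}.

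Two obstacles separate the result of \cite{mpty} from a converse. The quotients might keep growing with $k$, and even if they stabilise the kernel might be infinite. We remove both once finite dimensionality is given in the finitary form in which Kleiner's method produces it (compare Shalom and Tao \cite{st}).

\subsection{The finitary converse}
Throughout, $G$ is an infinite finitely generated group and $\mu$ is a symmetric probability measure whose support $S$ is finite and generates $G$. We assume that $\mu(1)\ge\frac12$; this can be arranged without changing the harmonic functions. We write $|x|$ for the word length, $B_r$ for the ball of radius $r$ about the identity, and
\[
Pf(x)=\sum_s\mu(s)f(xs),\qquad \Delta=I-P .
\]
For real $k\ge0$, let $F^k$ be the Banach space of functions $f:G\to\C$ for which
\[
\|f\|_{(k)}=\sup_x\,(1+|x|)^{-k}|f(x)|
\]
is finite. Put $F=\bigcup_kF^k$ and $H^k=H^k(G,\mu)=F^k\cap\ker\Delta$.

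\begin{definition}[Finitary dimension]
Let $d_k(r,n)$ be the largest dimension of a subspace $V\subset\ell^\infty(G)$ such that
\begin{equation}\label{eq:adm}
\|\varphi\|_\infty\le n^k\max_{B_r}|P^n\varphi|\qquad\text{for all }\varphi\in V,
\end{equation}
and set $D^k(G,\mu)=\sup_r\liminf_{n\to\infty}d_k(r,n)$.
\end{definition}

Thus $d_k(r,n)$ counts the solutions of the heat equation on a time interval of length $n$ that are at most polynomially larger than their final values on $B_r$. If $f$ is harmonic then $P^n(f1_{B_{n+r}})=f$ on $B_r$. Applying this to finite-dimensional subspaces of $H^j$ gives
\begin{equation}\label{eq:HD}
\dim H^j(G,\mu)\le D^k(G,\mu)\qquad(j<k).
\end{equation}

Let $h(G)$ be the supremum of the Hirsch lengths of the virtually nilpotent quotients of $G$. A closely related invariant is studied by Bartholdi, Tointon and Yadin \cite{bty}.

\begin{theorem}\label{thm:finitary}
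If $G$ is not virtually nilpotent then $D^k(G,\mu)=\infty$ for some $k$. One may take any $k>2$ if $h(G)=\infty$, and any $k>5\cdot2^{h(G)}$ otherwise.
\end{theorem}

\subsection{The kernel and the image of the Laplacian}
The main theorems of \cite{mpty} concern the kernel of $\Delta$ and its surjectivity on polynomials. Using Theorem \ref{thm:finitary}, we show that the corresponding two statements for functions of polynomial growth characterise virtually nilpotent groups.

\begin{theorem}\label{thm:char}
The following are equivalent.
\begin{enumerate}
\item $G$ is virtually nilpotent.
\item For every $A>0$ there are $k$, $C$ and a finite-dimensional subspace $E\subset H^k$ with the following property. If $R\ge1$, and $f:G\to\C$ is harmonic on $B_R$ with $\|f\|_\infty\le1$, then $\|f-\psi\|_{(k)}\le CR^{-A}$ for some $\psi\in E$.
\item $\dim H^k(G,\mu)<\infty$ for every $k$, and $\Delta F=F$.
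\item $D^k(G,\mu)<\infty$ for every $k$.
\end{enumerate}
\end{theorem}

Condition (2) is a weak form of the Taylor formula of Alexopoulos \cite{alex}, and the substance of the theorem is that each of the other conditions implies (1). It is conjectured in \cite{mpty} that the finiteness of $\dim H^k$ does not depend on $\mu$. Theorem \ref{thm:char} and Gromov's theorem give the following analogue.

\begin{corollary}
Each of the conditions {\rm(2)}, {\rm(3)} and {\rm(4)} is independent of $\mu$, and is a quasi-isometry invariant of $G$.
\end{corollary}

\subsection{A single degree}
The conjecture of Meyerovitch and Yadin involves only one value of $k$. By a separate argument we can work with one small value, if the Poisson equation is solvable with the natural rate of growth.

\begin{theorem}\label{thm:single}
Let $2<k<3$. If $\dim H^k(G,\mu)<\infty$ and $F^{k-2}\subset\Delta F^k$, then $G$ is virtually nilpotent.
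\end{theorem}

\begin{remark}
We do not decide the conjecture in its original form, which assumes nothing about the image of $\Delta$. Theorem \ref{thm:finitary} supplies many solutions at every large scale, but we do not control their growth at intermediate scales, and so cannot pass to a limit of polynomial growth.
\end{remark}

Theorem \ref{thm:finitary} is proved in three steps. In Section \ref{sec:normal} we find a normal subgroup, with virtually nilpotent quotient, whose elements move the law of the random walk by a polynomially small amount. In Section \ref{sec:hirsch} we show that this forces $h(G)<\infty$, which deals with the first obstacle above. In Section \ref{sec:climb} we propagate the almost invariance along a central series, which deals with the second. Theorems \ref{thm:char} and \ref{thm:single} are proved in Sections \ref{sec:poisson} and \ref{sec:single}.

\section{Preliminaries}

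We view elements of $G$ and measures on $G$ as members of the convolution algebra $\ell^1(G)$, whose norm is written $\|\cdot\|$. In the pairing with $\ell^\infty(G)$ we have $P^n\varphi(x)=\IP{\varphi,x\mu^n}$. The left derivative is $\p_uf(x)=f(ux)-f(x)$; it commutes with $\Delta$. As in \cite{mpty}, a function is a \emph{polynomial of degree at most $m$ with respect to} a subgroup $H$ if it is killed by every $(m+1)$-fold derivative by elements of $H$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\begin{theorem}[Meyerovitch--Yadin \cite{my}]\label{thm:my}
\leavevmode
\begin{enumerate}
\item If $\dim H^1(G,\mu)<\infty$, then every quotient of $G$ that is virtually solvable, or linear in characteristic zero, is virtually nilpotent.
\item If $H$ has finite index in $G$, then there is a symmetric measure $\mu_H$ on $H$ with exponential tail such that restriction is a bijection $H^k(G,\mu)\to H^k(H,\mu_H)$ for every $k\in\N$.
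\end{enumerate}
\end{theorem}

Part (1) is stated in \cite{my} for $G$ itself. It applies to quotients because harmonic functions of linear growth lift to $G$.

\begin{theorem}[Breuillard--Green--Tao {\cite[Corollary 11.2]{bgt}}]\label{thm:bgt}
For every $K$ there is $r_0$ such that if $|B_{2r}|\le K|B_r|$ for some $r\ge r_0$ then $G$ is virtually nilpotent.
\end{theorem}

We turn almost invariance into growth bounds by the following standard observation.

\begin{lemma}\label{lem:folner}
Let $\nu$ be a finitely supported probability measure on a group, and let $T$ be a subset with $\|(t-1)\nu\|\le1/m$ for all $t\in T$. Then $|T^m|\le2|\supp\nu|$.
\end{lemma}
\begin{proof}
Put $\Sigma=\supp\nu$. Each $g\in T^m$ has $\|(g-1)\nu\|\le1$, and hence $(g\nu)(\Sigma)\ge\frac12$. The sum of $(g\nu)(\Sigma)$ over the whole group is $|\Sigma|$.
\end{proof}

\section{From finitary dimension to a normal subgroup}\label{sec:normal}

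Call a subgroup $N\le G$ \emph{$A$-invisible} if there is an infinite set $\mathcal N\subset\N$ such that, for each $g\in N$,
\[
\|(g-1)\mu^n\|=O_g(n^{-A})\qquad(n\in\mathcal N).
\]
This section is devoted to the following quantitative counterpart of \cite[Theorem 1.3]{mpty}.

\begin{prop}\label{prop:normal}
Suppose that $k>1$ and $D^k(G,\mu)<\infty$, and let $0<A<k$. Then $G$ has an $A$-invisible normal subgroup $N$ such that $G/N$ is virtually nilpotent.
\end{prop}

The subspaces in \eqref{eq:adm} depend on $n$ and are not invariant under $G$. To obtain a genuine representation we work over a variant of Robinson's ring of asymptotic numbers.

Put $d=D^k(G,\mu)$, and choose $n_1<n_2<\cdots$ with $d_k(i,n_i)\le d$. Fix a non-principal ultrafilter on $\N$, to which the words `almost all' refer. Let $\OO$ be the ring of complex sequences $(z_i)$ such that for every $\eta>0$ we have $|z_i|\le n_i^\eta$ for almost all $i$. Sequences that agree for almost all $i$ are identified. Let $\m$ be the ideal of those sequences such that, for some $\eta>0$, we have $|z_i|\le n_i^{-\eta}$ for almost all $i$. Every element outside $\m$ is a unit, so $\OO/\m$ is a field of characteristic zero. Of any two elements of $\OO$ one divides the other, so finitely generated ideals are principal.

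An element $a$ of the group ring $\OO[G]$ is represented by a sequence $a_i\in\C[G]$ supported in a fixed finite set. The set
\[
J=\{a\in\OO[G]:\text{for some }\eta>0,\ \|a_i\mu^{n_i}\|\le n_i^{-A-\eta}\text{ for almost all }i\}
\]
is a left ideal. Let $W=\OO[G]/J$. Note that each $\pi\in\m$ has a power that annihilates $W$.

\begin{lemma}\label{lem:residue}
The vector space $W/\m W$ has dimension at most $d$ over $\OO/\m$.
\end{lemma}
\begin{proof}
The image of $G$ spans this space, so it is enough to show that any $x_0,\ldots,x_d\in G$ have linearly dependent images. Take $i$ large enough that they lie in $B_i$, and write $n=n_i$. We claim that there are $c_0,\ldots,c_d\in\C$ with
\begin{equation}\label{eq:relation}
\max_l|c_l|=1,\qquad\Big\|\sum_lc_lx_l\mu^n\Big\|\le(d+1)n^{-k}.
\end{equation}
If not, the vectors $x_l\mu^n$ are independent, and the coordinate functionals on their span have norm at most $n^k/(d+1)$. By the Hahn--Banach theorem these extend to $\varphi_0,\ldots,\varphi_d\in\ell^\infty(G)$ of the same norms, and $P^n\varphi_l(x_{l'})=\delta_{ll'}$. The span of the $\varphi_l$ then satisfies \eqref{eq:adm} with $r=i$, contrary to $d_k(i,n_i)\le d$.

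As $i$ varies, \eqref{eq:relation} defines an element $\sum c_lx_l$ of $J$, one of whose coefficients is a unit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:normal}]
By \eqref{eq:HD} we have $\dim H^1<\infty$. Let $K$ be the kernel of the action of $G$ on $W/\m W$. Lemma \ref{lem:residue} and Theorem \ref{thm:my} show that $G/K$ is virtually nilpotent. It is therefore finitely presented, and $K$ is the normal closure of a finite set $K_0$.

Choose a finite set $X\subset G$ containing $1$ whose image spans $W/\m W$, and let $W_0$ be its $\OO$-span in $W$. For $x\in X$, $s\in S$ and $g\in K_0$ we have
\[
sx\in W_0+\m W,\qquad(g-1)x\in\m W.
\]
There are finitely many such statements, so they all hold with $\m W$ replaced by $\pi W$ for a single $\pi\in\m$. It follows that $W_0+\pi W$ is $G$-invariant, and since it contains $1$ it is all of $W$. Hence $K_0$, and so $K$, acts trivially on $W/\pi W$.

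Consequently $K$ acts trivially on each factor of the finite chain $W\supset\pi W\supset\pi^2W\supset\cdots\supset0$, and so acts on $W$ through a solvable group. Let $N$ be the kernel of the action of $G$ on $W$. Then $G/N$ is virtually solvable, and hence virtually nilpotent by Theorem \ref{thm:my}.

Finally, $g-1\in J$ for every $g\in N$. For each finite subset of $N$ there are thus infinitely many $i$ such that $\|(g-1)\mu^{n_i}\|\le n_i^{-A}$ throughout that subset. Since $N$ is countable, a diagonal choice shows that it is $A$-invisible.
\end{proof}

\section{Bounding the virtually nilpotent quotients}\label{sec:hirsch}

Our next aim is to show that a fixed amount of invisibility controls all virtually nilpotent quotients at once.

\begin{prop}\label{prop:hirsch}
Suppose that $\dim H^1(G,\mu)<\infty$, and that for some $A>2$ there is an $A$-invisible normal subgroup $N$ with $G/N$ virtually nilpotent. Then $h(G)<\infty$.
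\end{prop}

The first lemma is a case of the growth gap of Grigorchuk \cite{grig} and Lubotzky and Mann \cite{lm}. We derive it from the count of polynomials in \cite{mpty}.

\begin{lemma}\label{lem:gap}
Let $L$ be a group generated by a finite symmetric set $T$ containing $1$. If $L$ has nilpotent quotients of unbounded Hirsch length, then $|T^m|\ge2^{\lfloor\sqrt m\rfloor}$ for every $m$.
\end{lemma}
\begin{proof}
A polynomial of degree at most $m$ on $L$ that vanishes on $T^m$ is zero, as one sees by applying $\p_t$ for $t\in T$ and using induction. So $|T^m|$ is at least the dimension of the space of such polynomials. Let $r_j$ be the torsion-free rank of the $j$th lower central factor of $L$. By \cite[Proposition 1.10]{mpty}, this dimension is the number of non-negative integer solutions of $\sum_jj\sum_{i=1}^{r_j}x_{j,i}\le m$. If one lower central factor is finite then so are all later ones, so the hypothesis gives $r_j\ge1$ for every $j$. Each subset of $\{1,\ldots,\lfloor\sqrt m\rfloor\}$ therefore provides a solution.
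\end{proof}

\begin{lemma}\label{lem:G0}
If $\dim H^1(G,\mu)<\infty$, then $G$ has a finite-index normal subgroup $G_0$ all of whose virtually nilpotent quotients are finite-by-nilpotent.
\end{lemma}
\begin{proof}
Homomorphisms to $\C$ are harmonic for every symmetric measure with exponential tail. By Theorem \ref{thm:my}(2), the first Betti numbers of the finite-index subgroups of $G$ are therefore bounded. Choose a finite-index normal subgroup $G_0$ attaining the maximum.

Let $Q_0$ be a virtually nilpotent quotient of $G_0$. Let $Q_1$ be a torsion-free nilpotent normal subgroup of finite index in $Q_0$, with preimage $G_1\le G_0$. The finite group $G_0/G_1$ acts on $H_1(G_1;\Q)$ with coinvariants $H_1(G_0;\Q)$, so by maximality it acts trivially. Hence $Q_0$ acts trivially on $H_1(Q_1;\Q)$, and so on every lower central factor of $Q_1$ tensored with $\Q$. As $Q_1$ is torsion-free, it lies in a finite term of the upper central series of $Q_0$. By Baer's theorem \cite[14.5.1]{robinson}, some term of the lower central series of $Q_0$ is finite.
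\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hirsch}]
Replacing $N$ by $N\cap G_0$, we may assume that $N\le G_0$. The group $G/[N,N]$ is virtually solvable, hence virtually nilpotent by Theorem \ref{thm:my}, and so $N/[N,N]$ is finitely generated. Choose a finite symmetric set $T\subset N$ containing $1$ that generates $N$ modulo $[N,N]$. Then $L=\IP{T}$ maps onto every nilpotent quotient of $N$.

Lemma \ref{lem:folner}, applied to $\mu^n$, gives $|T^{\lfloor cn^A\rfloor}|\le2|S|^n$ for infinitely many $n$. Since $A>2$, Lemma \ref{lem:gap} shows that the nilpotent quotients of $L$, and hence those of $N$, have Hirsch length at most some $h_0$.

Now let $Q$ be a virtually nilpotent quotient of $G$. The image of $N$ in $Q$ is finite-by-nilpotent by Lemma \ref{lem:G0}, and so has Hirsch length at most $h_0$. The Hirsch length of $Q$ is thus at most $h_0+h(G/N)$.
\end{proof}

\section{Invisible subgroups and polynomial growth}\label{sec:climb}

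In this section we prove the following result and deduce Theorem \ref{thm:finitary}.

\begin{prop}\label{prop:climb}
Let $N$ be a normal subgroup of $G$ such that $G/N$ is virtually nilpotent of Hirsch length $h$. If $N$ is $(5\cdot2^h)$-invisible then $G$ is virtually nilpotent.
\end{prop}

The idea is that $\mu^n$ is almost invariant under $N$ on both sides. An element $y$ that is central modulo $N$ can then be moved through $\mu^n$ one step at a time, because each error has a long block of steps on one side of it. So $y$ almost commutes with $\mu^n$, and we may average over many powers of $y$ without spoiling the invariance under $N$. We repeat this along a central series. The problem resembles that of integrating a Lie algebra representation \cite{nelson}, although we use nothing from that theory.

Choose a finite-index subgroup $H\ge N$ with $H/N$ torsion-free nilpotent, and a series
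\[
H=H_0>H_1>\cdots>H_h=N
\]
of normal subgroups of $H$ such that $H_{i-1}/H_i$ is infinite cyclic and central in $H/H_i$. Let $(t_p)$ be a right transversal for $H$ in $G$. Define a square matrix $\M$ over $\C[H]$ by $t_p\mu=\sum_q\M_{pq}t_q$, so that
\begin{equation}\label{eq:matrix}
t_p\mu^n=\sum_q(\M^n)_{pq}t_q .
\end{equation}
We give matrices over $\ell^1(H)$ the submultiplicative norm $\max_p\sum_q\|a_{pq}\|$, for which $\|\M\|=1$. Elements of $\ell^1(H)$ are regarded as scalar matrices. Observe that $\M$ is a finite sum $\sum_xc_xx$, where $x\in H$ and the $c_x$ are numerical matrices, which commute with $\ell^1(H)$.

In this section $[a,b]$ means $ab-ba$. The integer $n$ ranges over the set $\mathcal N$ in the definition of invisibility, and implied constants may depend on anything except $n$. Put $A_i=5\cdot2^i-2$, so that $A_0=3$ and $A_i=2A_{i-1}+2$.

\begin{lemma}\label{lem:climb}
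Let $0\le i\le h$ and put $m=4^{h-i}n$. There are probability measures $U=U_n$ on $H$, with $|\supp U|\le n^{O(1)}$, such that for each $g\in H_i$ and $x\in H$ the four matrices
\begin{equation}\label{eq:four}
(g-1)U\M^m,\qquad[x,U]\M^m,\qquad\M^mU(g-1),\qquad\M^m[x,U]
\end{equation}
have norm $O(n^{-A_i})$.
\end{lemma}
\begin{proof}
We use downward induction on $i$. For $i=h$ take $U=1$, and let $g\in N$. By \eqref{eq:matrix}, row $p$ of $(g-1)\M^n$ has norm $\|(t_p^{-1}gt_p-1)\mu^n\|$. The $(p,q)$ entry of $\M^n(g-1)$ has norm at most $\|\mu^n(t_q^{-1}gt_q-1)\|$, which by the symmetry of $\mu$ equals $\|(t_q^{-1}g^{-1}t_q-1)\mu^n\|$. Both bounds are $O(n^{-A_h})$.

Suppose that $U$ has been found for some $i\ge1$, and let $y$ generate $H_{i-1}$ modulo $H_i$. The bounds on \eqref{eq:four} persist when the exponent $m$ is increased. For $2m\le a\le4m$ we have
\[
[U,\M^a]=\sum_{j=0}^{a-1}\M^j[U,\M]\M^{a-1-j},
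\]
and in each term one of the two exponents is at least $m$. Therefore
\begin{equation}\label{eq:UM}
\|[U,\M^a]\|=O(n^{1-A_i})\qquad(2m\le a\le4m).
\end{equation}
Write $\sim$ for equality up to an error of norm $O(n^{2-A_i})=O(n^{-2A_{i-1}})$, and set $\sigma=U\M^{4m}U$. From \eqref{eq:four} and \eqref{eq:UM} we obtain, for $g\in H_i$ and $x\in H$,
\begin{equation}\label{eq:sigma}
\sigma\sim U^2\M^{4m}\sim\M^{4m}U^2,\qquad g\sigma\sim\sigma,\qquad[x,U^2]\M^{4m}\sim0,\qquad[x,U^2]\sigma\sim0.
\end{equation}

We claim that also
\begin{equation}\label{eq:commute}
y\sigma\sim\sigma y.
\end{equation}
Indeed, \eqref{eq:four} gives
\[
[y,\sigma]\sim U[y,\M^{4m}]U=\sum_{j=0}^{4m-1}U\M^j[y,\M]\M^{4m-1-j}U,
\]
and in each term one of the two exponents, say $a$, is at least $2m$. As $y$ is central modulo $H_i$, for each $x\in H$ there are $g,g'\in H_i$ with $[y,x]=xy(g-1)=(g'-1)xy$. Both $(g-1)\M^aU$ and $U\M^a(g'-1)$ have norm $O(n^{1-A_i})$, by \eqref{eq:four} and \eqref{eq:UM}. Each of the $4m$ terms is thus $O(n^{1-A_i})$, which proves \eqref{eq:commute}.

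Now put $\ell=n^{A_{i-1}}$, and define
\[
Y=\frac1\ell\sum_{j=0}^{\ell-1}y^j,\qquad U'=U^2YU^2.
\]
Then $|\supp U'|\le\ell\,|\supp U|^4\le n^{O(1)}$. Write $\approx$ for equality up to $O(n^{-A_{i-1}})$. For $x\in H$ we have $x^{-1}yx\in yH_i$, and so $(x^{-1}yx)\sigma\sim\sigma y$ by \eqref{eq:sigma} and \eqref{eq:commute}. Applying this at most $\ell$ times and averaging gives $Yx\sigma\approx x\sigma Y$; in particular $Y\sigma\approx\sigma Y$. Together with \eqref{eq:sigma}, this yields
\begin{align*}
xU'\M^{4m}&\approx xU^2Y\sigma\approx xU^2\sigma Y\approx U^2x\sigma Y,\\
U'x\M^{4m}&\approx U^2YxU^2\M^{4m}\approx U^2Yx\sigma\approx U^2x\sigma Y.
\end{align*}
Hence $[x,U']\M^{4m}\approx0$. Moreover $x\sigma Y\approx\sigma Y$ if $x\in H_i$, and also if $x=y$, because $y\sigma Y\approx\sigma yY$ and $\|yY-Y\|\le2/\ell$. The first line now shows that $(x-1)U'\M^{4m}\approx0$ for these $x$, and therefore for every $x$ in the group $H_{i-1}$ that they generate.

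We have bounded the first two matrices of \eqref{eq:four} for $i-1$. The induction hypothesis and the definitions of $\sigma$ and $U'$ are unchanged when all products are read in reverse order, so the reversed argument bounds the other two.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:climb}]
Take $i=0$ in Lemma \ref{lem:climb}, so that $m=4^hn$, and let $\nu$ be the sum of the entries in the first row of $U\M^m$. This is a probability measure on $H$ with $\|(x-1)\nu\|=O(n^{-3})$ for each $x\in H$. By \eqref{eq:matrix}, $|\supp\nu|\le n^{O(1)}|B_m|$. Applying Lemma \ref{lem:folner} to a finite generating set of $H$, and recalling that $H$ has finite index, we obtain $|B_{cn^3}|\le n^{O(1)}|B_m|$.

So there is a constant $C$ such that $|B_{m^2}|\le m^C|B_m|$ for arbitrarily large $m$. For each such $m$, one of the radii $r=2^jm$ with $0\le j<\lfloor\log_2m\rfloor$ satisfies $|B_{2r}|\le4^C|B_r|$. Theorem \ref{thm:bgt} completes the proof.
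\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finitary}]
Suppose that $D^k(G,\mu)<\infty$ for some $k>2$. Then $h(G)<\infty$, by \eqref{eq:HD} and Propositions \ref{prop:normal} and \ref{prop:hirsch}. If in addition $k>5\cdot2^{h(G)}$, apply Proposition \ref{prop:normal} with $A=5\cdot2^{h(G)}$. The resulting quotient $G/N$ has Hirsch length at most $h(G)$, so $G$ is virtually nilpotent by Proposition \ref{prop:climb}.
\end{proof}

\section{The Poisson equation}\label{sec:poisson}

We now prove Theorem \ref{thm:char}. The implication $(4)\Rightarrow(1)$ is Theorem \ref{thm:finitary}, and we establish $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ after two lemmas.

\begin{lemma}\label{lem:dirichlet}
For each $g:G\to\C$ and each integer $R\ge1$ there is a function $u$, supported in $B_R$, such that $\Delta u=g$ on $B_R$ and $\|u\|_\infty\le CR^3\max_{B_R}|g|$.
\end{lemma}
\begin{proof}
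A function $v$ supported in $B_R$ is orthogonal to its right translate by an element of length $2R+1$. Hence $\|v\|_2^2\le CR^2\IP{\Delta v,v}$. As $P$ is a positive operator, its compression $P_R$ to $\ell^2(B_R)$ has norm at most $1-cR^{-2}$. The norm of $P_R^n$ on $\ell^\infty(B_R)$ is therefore at most $\min\{1,|S|^{R/2}e^{-cn/R^2}\}$. Take $u=\sum_{n\ge0}P_R^n(g1_{B_R})$.
\end{proof}

\begin{lemma}\label{lem:baire}
If $F^a\subset\Delta F$, then there are $b$ and $C$ such that every $g\in F^a$ equals $\Delta u$ for some $u$ with $\|u\|_{(b)}\le C\|g\|_{(a)}$. If $F^a\subset\Delta F^k$ then one may take $b=k$.
\end{lemma}
\begin{proof}
Closed balls of $F^b$ are compact for pointwise convergence, so the convex symmetric sets $F^a\cap\Delta\{u:\|u\|_{(b)}\le C\}$ are closed in $F^a$. Countably many of them cover $F^a$, with $b=k$ in the second case. By Baire's theorem one of these is a neighbourhood of $0$.
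\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)$]
Let $N$ be a torsion-free nilpotent normal subgroup of finite index, of class $e$, with finite symmetric generating set $T$. We use two standard facts.

First, the Harnack inequality on groups of polynomial growth \cite{hsc,delmotte} provides $\gamma>0$ such that, if $f$ is harmonic on $B_R$ and $x,y\in B_{R/2}$, then
\[
|f(x)-f(y)|\le C(|x^{-1}y|/R)^\gamma\max_{B_R}|f|.
\]
Second, for $t\in T$ we have $|x^{-1}tx|\le C(1+|x|)^{1-1/e}$. Indeed, we may assume that $x\in N$. By \cite{guivarch}, the length of $x$ is comparable to $\max_j|x_j|^{1/j}$, where $x_j$ is the component of $\log x$ of weight $j$ in the Mal'cev Lie algebra. The component of weight $j$ of $\log(x^{-1}tx)=\operatorname{Ad}(x^{-1})\log t$ is then $O((1+|x|)^{j-1})$.

Let $f$ be as in (2). We may assume that $R$ is large, since otherwise $\psi=0$ will do. By the two facts, $\p_tf$ is harmonic and $O(R^{-\gamma/e})$ on $B_{R/4}$. Fix an integer $q\ge Ae/\gamma$, and write $|\p^qf(z)|$ for the maximum of $|\p_{t_1}\cdots\p_{t_q}f(z)|$ over $t_i\in T$. Iterating, we find that $|\p^qf|\le CR^{-A}$ on $B_{R/4^q}$.

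For $t_1,\ldots,t_\ell\in T$ there is the identity
\[
t_1\cdots t_\ell=\sum_{j<q}\ \sum_{i_1<\cdots<i_j}(t_{i_1}-1)\cdots(t_{i_j}-1)+\sum_{i_1<\cdots<i_q}(t_{i_1}-1)\cdots(t_{i_q}-1)t_{i_q+1}\cdots t_\ell .
\]
Multiplying it on the right by coset representatives of $N$, we obtain a finite set $X$ such that every function $v$ on $G$ satisfies
\begin{equation}\label{eq:taylor}
|v(x)|\le C(1+|x|)^q\Big(\max_X|v|+\max_{|z|\le C(1+|x|)}|\p^qv(z)|\Big).
\end{equation}
So the space $E$ of harmonic functions $\psi$ with $|\p^q\psi|=0$ is finite dimensional and lies in $H^q$. A finitely supported functional that vanishes on $E$ is a finite linear combination of the functionals defining $E$. Applying this to a basis of the annihilator of $E|_X$, we find $\psi\in E$ with $\max_X|f-\psi|\le CR^{-A}$.

By \eqref{eq:taylor}, we have $|f-\psi|\le CR^{-A}(1+|x|)^q$ for $|x|\le cR$, and $|\psi|\le C(1+|x|)^q$ everywhere. Hence $\|f-\psi\|_{(q+A)}\le CR^{-A}$.
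\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$]
Given $j$, take $A>j$ in (2). If $f\in H^j$, then applying (2) to multiples of $f1_{B_{R+1}}$ shows that $f$ is a pointwise limit of elements of $E$. Thus $H^j\subset E$, and $\dim H^j<\infty$.

Now let $g\in F^a$, and let $u_i$ be given by Lemma \ref{lem:dirichlet} with $R=2^i$. The function $u_{i+1}-u_i$ is harmonic on $B_{2^i}$ and bounded by $C2^{i(a+3)}$. Using (2) with $A=a+4$, we find $\psi_i\in H^k$ with $\|u_{i+1}-u_i-\psi_i\|_{(k)}\le C2^{-i}$. Then $u=u_0+\sum_{i\ge0}(u_{i+1}-u_i-\psi_i)$ belongs to $F^k$ and satisfies $\Delta u=g$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(4)$]
Fix $k$ and an integer $j>2k$. Writing $\mu=(1+\theta)/2$ with $\theta$ a probability measure and expanding binomially gives $\|(1-\mu)\mu^n\|\le Cn^{-1/2}$. Therefore $\|\Delta^jP^n\varphi\|_\infty\le Cn^{-j/2}\|\varphi\|_\infty$. By $j$ applications of Lemma \ref{lem:baire}, there is $b$ such that for every $\varphi$ and $n$ we can solve
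\[
\Delta^ju=\Delta^jP^n\varphi,\qquad\|u\|_{(b)}\le Cn^{-j/2}\|\varphi\|_\infty .
\]
The function $P^n\varphi-u$ lies in $E=F^b\cap\ker\Delta^j$, and $\dim E\le j\dim H^b<\infty$.

Fix $r$, and let $V\subset\ell^\infty(G)$ have dimension greater than $\dim E$. For some non-zero $\varphi\in V$, the restriction of $P^n\varphi$ to $B_r$ is orthogonal to $E|_{B_r}$. Then
\[
\max_{B_r}|P^n\varphi|\le\|u\|_{\ell^2(B_r)}\le C_rn^{-j/2}\|\varphi\|_\infty,
\]
which violates \eqref{eq:adm} once $n$ is large in terms of $r$. Hence $D^k(G,\mu)\le\dim E$.
\end{proof}

\section{A single degree of growth}\label{sec:single}

This section contains the proof of Theorem \ref{thm:single}, whose hypotheses we assume throughout. They imply a Schauder estimate of order greater than $2$. Positivity converts this into a first-order estimate for the square root of the heat kernel, which controls the growth of entropy. The link between entropy increments and harmonic functions is used in the opposite direction in \cite{bdky,ozawa,em}.

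\subsection{A Schauder estimate}
Put $\alpha=k-2$ and $[f]=\sup_{x\ne y}|f(x)-f(y)|/|x^{-1}y|^\alpha$. Let $E$ be the finite-dimensional space of $\psi\in F^k$ for which $\Delta\psi$ is constant.

By Theorem \ref{thm:my}, $G$ acts on $H^k$ through a virtually nilpotent quotient. By the theorem of Alexopoulos \cite[Theorem 1.2]{mpty}, the elements of $H^k$ are therefore polynomials with respect to some finite-index normal subgroup $H$ of $G$. The same holds for each $\psi\in E$, since $\p_u\psi\in H^k$. For $t\in H$, the function $i\mapsto\psi(t^i)$ is thus a polynomial on $\Z$, and its degree is at most $2$ because $k<3$.

Suppose that $\psi\in E$ is constant on $H$. By Theorem \ref{thm:my}(2) we have $\p_u\psi=0$ for all $u\in H$, so $\psi$ takes finitely many values and is constant by the maximum principle. We may therefore fix a finite symmetric generating set $T$ of $H$ such that
\begin{equation}\label{eq:normT}
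\max_{s\in S}|\psi(s)-\psi(1)|\le C\max_{t\in T}|\psi(t)-\psi(1)|\qquad(\psi\in E).
\end{equation}
For $t\in T$ write $f_t''(x)=f(xt)-2f(x)+f(xt^{-1})$.

\begin{lemma}\label{lem:schauder}
Let $L\ge1$ be an integer, and suppose that $\|f\|_\infty\le1$ and $[\Delta f]\le L^{-k}$. Then for all $x\in G$, $t\in T$ and $j\in\Z$,
\[
[f]\le CL^{-\alpha},\qquad|f_t''(x)|\le CL^{-2},\qquad|f_t''(xt^j)-f_t''(x)|\le CL^{-k}|j|^\alpha .
\]
In particular, $[f]\le C[\Delta f]^{\alpha/k}$ whenever $\|f\|_\infty\le1$.
\end{lemma}
\begin{proof}
Applying Lemma \ref{lem:baire} to $y\mapsto\Delta f(xy)-\Delta f(x)$, we obtain $\psi_x\in E$ with
\begin{equation}\label{eq:campanato}
|f(xy)-\psi_x(y)|\le CL^{-k}(1+|y|)^k\qquad(y\in G).
\end{equation}
The quadratic $p_x(i)=\psi_x(t^i)$ is $O(1)$ at $i=0,\pm L$, so its linear and quadratic coefficients are $O(L^{-1})$ and $O(L^{-2})$. By \eqref{eq:normT} and \eqref{eq:campanato}, $f$ has Lipschitz constant $O(L^{-1})$. As $f$ is bounded, this gives the first estimate.

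The quantity $f_t''(x)$ is twice the quadratic coefficient of $p_x$, up to $O(L^{-k})$, which gives the second. For $j\ne0$, the quadratics $p_x(i)$ and $p_{xt^j}(i-j)$ differ by $O(L^{-k}|j|^k)$ at $i=0,\pm j$. Their quadratic coefficients thus differ by $O(L^{-k}|j|^\alpha)$, which gives the third.

The last assertion is trivial if $[\Delta f]>1$, and otherwise follows on optimising $L$.
\end{proof}

Let $\rho_a=(1+a(1-\mu))^{-1}$ be the law of the walk stopped at an independent geometric time of mean $a$. Put $\nu_m=\rho_1\rho_4\cdots\rho_{4^m}$, so that for $m\ge1$
\begin{equation}\label{eq:resolvent}
(1-\mu)\nu_m=4^{-m}(\nu_{m-1}-\nu_m).
\end{equation}

\begin{lemma}\label{lem:kernel}
With $L=2^m$, for all $t\in T$ and $j\in\Z$ we have
\[
\|(t-2+t^{-1})\nu_m\|\le CL^{-2},\qquad\|(t^j-1)(t-2+t^{-1})\nu_m\|\le CL^{-k}|j|^\alpha .
\]
\end{lemma}
\begin{proof}
Let $\|\varphi\|_\infty\le1$, and put $f_m(x)=\IP{\varphi,x\nu_m}$ and $a_m=2^{m\alpha}[f_m]$. By \eqref{eq:resolvent} we have $[\Delta f_m]\le2^{-mk}(2a_{m-1}+a_m)$, and so Lemma \ref{lem:schauder} gives $a_m\le C(2a_{m-1}+a_m)^{\alpha/k}$. Since $\alpha<k$ and $a_0\le2$, the $a_m$ are bounded uniformly in $m$ and $\varphi$. Thus $[\Delta f_m]\le CL^{-k}$. Now apply Lemma \ref{lem:schauder} to $f_m/C$ at $x=1$, and take the supremum over $\varphi$.
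\end{proof}

\subsection{Square roots and entropy}
Let $\Hel(\lambda,\lambda')=\|\sqrt\lambda-\sqrt{\lambda'}\|_2$ be the Hellinger distance. Its square is jointly convex and is at most $\|\lambda-\lambda'\|$. The next lemma is a discrete version of the square-root estimates of Glaeser and of Lions and Villani \cite{lv}.

\begin{lemma}\label{lem:hellinger}
For all $s\in S$ and $m\ge1$ we have $\Hel(s\nu_m,\nu_m)\le C2^{-m}$.
\end{lemma}
\begin{proof}
Write $\nu=\nu_m$ and $L=2^m$. We first treat $t\in T$. Put $w(x)=|\nu(tx)-2\nu(x)+\nu(t^{-1}x)|$, and let $w_j(x)$ be the mean of $w(t^ix)$ over $|i|\le j$. Let $w^*=\max_jw_j$, where $j$ ranges over $1,2,4,\ldots,L$. Lemma \ref{lem:kernel} gives
\[
\|w^*\|\le\|w\|+\sum_j\|w_j-w\|\le CL^{-2}+C\sum_jL^{-k}j^\alpha\le CL^{-2}.
\]
This is the step that requires $k>2$.

Fix $x$, and write $p_i=\nu(t^ix)$ and $\beta=w^*(x)$. Summing second differences and using $p_{\pm j}\ge0$, we get
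\[
|p_1-p_0|\le p_0/j+3j\beta\qquad(j=1,2,4,\ldots,L).
\]
If $p_0\le\beta$, take $j=1$ to see that $(\sqrt{p_1}-\sqrt{p_0})^2\le|p_1-p_0|\le4\beta$. Otherwise take the largest such $j$ with $j^2\beta\le p_0$. Then
\[
(\sqrt{p_1}-\sqrt{p_0})^2\le|p_1-p_0|^2/p_0\le16p_0/j^2\le64\beta+16p_0/L^2 .
\]
Summing over $x$ gives $\Hel(t\nu,\nu)\le C/L$, and hence $\Hel(u\nu,\nu)\le C|u|/L$ for every $u\in H$.

Now start the walk at $s\in S$ and stop it when it first lies in $H$. The law $\lambda$ of its final position has exponential tail. Its expected occupation measure $b$ before stopping has finite mass, and $s-\lambda=b(1-\mu)$. By \eqref{eq:resolvent} we have $\Hel(s\nu,\lambda\nu)^2\le\|(s-\lambda)\nu\|\le CL^{-2}$, and by convexity $\Hel(\lambda\nu,\nu)^2\le CL^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Write $\Ent$ for Shannon entropy, $D(\cdot\,\|\,\cdot)$ for relative entropy and $I$ for mutual information. Since $s\nu_m\le C\mu\nu_m$ pointwise, the $\chi^2$ bound for relative entropy and Lemma \ref{lem:hellinger} give
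\[
D(s\nu_m\,\|\,\mu\nu_m)\le C\Hel(s\nu_m,\mu\nu_m)^2\le C4^{-m}.
\]
The measures $\mu$ and $\nu_m$ commute, and convolution does not increase relative entropy. So for every $n\ge0$,
\begin{equation}\label{eq:increment}
\Ent(\mu^{n+1}\nu_m)-\Ent(\mu^n\nu_m)=\sum_s\mu(s)D(s\nu_m\mu^n\,\|\,\mu\nu_m\mu^n)\le C4^{-m}.
\end{equation}

Let $(X_n)$ be the random walk. Then $\nu_m$ is the law of $X_{\tau'}$, where $\tau'$ is a sum of independent geometric variables of means $1,4,\ldots,4^m$. Likewise $\nu_{m+1}$ is the law of $X_{\tau+\tau'}$, where $\tau$ is a further independent geometric variable of mean $4^{m+1}$. By \eqref{eq:increment} and the data processing inequality,
\[
\Ent(\nu_{m+1})=\E\Ent(\mu^\tau\nu_m)+I(\tau;X_{\tau+\tau'})\le\Ent(\nu_m)+C+\Ent(\tau+\tau')-\Ent(\tau').
\]
A geometric variable of mean $a$ has entropy $\log(1+a)+O(1)$, and this is maximal among non-negative integer variables of that mean. Hence $\Ent(\tau+\tau')-\Ent(\tau')\le C$, and so $\Ent(\nu_m)=O(m)$.

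We have $\tau'\ge4^m$ with probability at least $1/3$, and $\Ent(\mu^n)$ is non-decreasing in $n$. It follows that $\Ent(\mu^n)=O(\log n)$, and by Jensen's inequality $\mu^{2n}(1)\ge\exp(-\Ent(\mu^n))\ge n^{-C}$ for large $n$. On the other hand, a bound $|B_r|\ge cr^d$ for all $r$ implies $\mu^{2n}(1)=O(n^{-d/2})$, by the theorem of Varopoulos (see \cite{hsc}). So for some $d$ we have $|B_r|\le r^d$ for infinitely many $r$. Gromov's theorem, in the form proved in \cite{kleiner}, shows that $G$ is virtually nilpotent.
\end{proof}

\end{document}
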